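\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks

\title{\bf Temporal Fair Division with Envy Guarantees\\ Independent of the Number of Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In temporal fair division, indivisible goods arrive in a known order, and the cumulative allocation should be fair after every round. Envy-freeness up to one good cannot always be maintained, and the relaxations known to be achievable for arbitrary additive valuations deteriorate as the number of agents grows. We show that near envy-freeness can be maintained with no such deterioration. For every $\eps>0$, every instance admits an allocation that is $(1-\eps)$-envy-free up to $k$ goods after every round, where $k=O_\eps(\log\log\rho)$ and $\rho$ is the largest ratio between two positive values of the same agent. This bound depends on neither the number of agents nor the number of goods. If the envious agent may also add one good to her bundle in the comparison, as in proportionality up to one good, then $k$ depends on $\eps$ alone. Our proof constructs a competitive equilibrium in which goods are paid for with time, and rounds it using a lemma from the recent resolution of the Koml\'os conjecture.
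\end{abstract}

\section{Introduction}

Many resources are handed out gradually. A food bank distributes deliveries according to a timetable, and a computing center assigns machines as they are installed. Even when the whole schedule is known, a recipient may not be satisfied by the promise that things will even out in the end. \emph{Temporal fair division} \citep{he2019,elkind2025,cookson2025} therefore asks for a single allocation that is fair on every prefix of the arrival sequence.

The central notion in this model is \emph{temporal envy-freeness up to one item (TEF1)}. It can be achieved for two agents, but not always for three \citep{he2019}. \citet{elkind2025} identified several restricted classes of valuations for which it can be achieved for any number $n$ of agents. For unrestricted additive valuations, we must settle for a relaxation, and two are standard: we may compare bundles up to a factor $\alpha$, and we may remove $k$ goods instead of one.

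The known guarantees of this kind weaken with the size of the instance. One can achieve $\alpha=1/(n-1)$ with $k=1$ \citep{chen2026}, or $\alpha=1-\eps$ with $k=O(\eps^{-1}\log(nm))$ for $m$ goods \citep{cohen2026}, or an envy bound that is a function of $n$ \citep{manurangsi2026}. There is a natural reason to expect such a dependence. Each agent compares herself with the luckiest of $n-1$ others, and she does so at every round. In the static problem, by contrast, one good suffices for every $n$. This leads to the following question:
\begin{quote}
\itshape
Can the cumulative allocation be kept nearly envy-free at every round, with an error that grows with neither the number of agents nor the number of goods?
\end{quote}
We answer this question affirmatively.

\subsection{Related Work}

\citet{he2019} studied the informed setting for goods, and \citet{elkind2025} and \citet{cookson2025} developed the temporal model. Later work considers scheduling \citep{choi2026}, mixed manna \citep{choiliteh2026}, and the minimization of cumulative envy \citep{goldberg2026}. For chores and $n\ge3$, TEF1 cannot be approximated within any finite factor \citep{chen2026,teh2026}.

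Three recent papers are closest to ours. \citet{chen2026} gives a polynomial-time algorithm for goods that achieves temporal proportionality up to one good together with a $1/(n-1)$-approximation of TEF1. His analysis spreads the value of each good over a period of time, separately for each agent. Our dual variables play a similar role, but our periods are common to all agents and are set by a market. \citet{manurangsi2026} use prefix discrepancy to obtain temporal envy bounds that depend only on $n$. \citet{cohen2026} show that giving each good to a random agent who values it yields $(1-\eps)$-envy-freeness up to $O(\eps^{-1}\log(n/\gamma))$ goods with probability $1-\gamma$, and that the logarithm is necessary for this rule. A union bound over the rounds gives the temporal guarantee quoted above.

Without knowledge of the future, an adaptive adversary can force additive envy to grow with time \citep{benade2024}. \citet{yang2023} show that the multiplicative envy of an online greedy rule is asymptotically at most $1+O(\log\rho)$ for every $n$, where $\rho$ bounds the ratio between positive values. Our factor is arbitrarily close to one, and our guarantee holds from the first round.

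Deriving fair allocations from competitive equilibria is a classical idea \citep{varian1974,budish2011,barman2019}. Our rounding follows the repeated halving scheme of \citet{lovasz1986}. Each halving step uses a lemma of \citet{karingula2026}, which they distilled from the proof of the Koml\'os conjecture by \citet{guo2026}.

\subsection{Our Contributions}

In Section~\ref{sec:main}, we state our main theorem. It shows that, after $k$ goods are removed from the envied bundle, envy can be kept within a factor of $1-\eps$, up to an additive term that is \emph{doubly exponentially} small in $k$. It has the following consequences for every number of agents and goods.
\begin{itemize}
\item There is an allocation that is $(1-\eps)$-envy-free up to $O_\eps(\log\log\rho)$ goods at every round. For values given as $B$-bit integers, this is $O_\eps(\log B)$ goods.
\item For arbitrary additive valuations, $O_\eps(1)$ removals suffice if the envious agent may also add one good that has already arrived. Adding this one good, with no removals, gives envy-freeness within an absolute constant factor.
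\item For values in $[0,1]$, every agent's value for her own bundle is always at least $1-\eps$ times her value for any other bundle, minus $O_\eps(1)$.
\end{itemize}
To our knowledge, the last two are the first nontrivial temporal envy guarantees for general additive valuations in which no parameter of the instance appears.

The proof has three steps. In Section~\ref{sec:market}, we construct a market in which the price of a good is the length of time for which it occupies one unit of its owner's capacity. At equilibrium, one fractional bundle is competitive on all prefixes at once. Moreover, a single capacity constraint on a bundle protects \emph{all} agents from envying it, so no union bound over the agents is needed. In Section~\ref{sec:rounding}, we round the equilibrium, leaving some goods unallocated. In Section~\ref{sec:complete}, we repeat this $O(1/\eps)$ times and use median prices to distribute what is left.

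Our results concern existence: we do not give a polynomial-time algorithm, and we make no attempt to optimize constants.

\section{Preliminaries}

We write $[k]=\{1,\dots,k\}$, and all logarithms are to base $2$. An instance consists of a set $N=[n]$ of agents and a set $O$ of $m$ goods. Agent $i$ has an additive valuation $v_i$ with $v_i(g)\ge0$ for all $g\in O$. We assume that one good arrives in each round. This is without loss of generality, since goods that arrive together can be ordered arbitrarily \citep[Lemma~3.1]{elkind2025}. We identify each good with its arrival round, so $O=[m]$, and the goods available at round $t$ are those in $[t]$.

An \emph{allocation} $\mathcal{A}=(A_1,\dots,A_n)$ is an ordered partition of $O$, and we write $A_i^t=A_i\cap[t]$.

\begin{definition}[$\alpha$-TEF$k$]
An allocation $\mathcal{A}$ is \emph{$\alpha$-temporal envy-free up to $k$ goods} if for all $t\in[m]$ and $i,j\in N$, there is a set $S\subseteq A_j^t$ with $|S|\le k$ and $v_i(A_i^t)\ge\alpha\, v_i(A_j^t\setminus S)$.
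\end{definition}

TEF1 is the case $\alpha=k=1$. We let
\[
b_i(t)=\max_{g\in[t]}v_i(g)
\]
be agent $i$'s value for the best good that has arrived by round $t$. The \emph{spread} $\rho\ge1$ of an instance is the smallest number such that $v_i(g)\le\rho\,v_i(g')$ whenever $v_i(g')>0$. Zero values are allowed and do not affect the spread.

\section{On the Existence of Nearly Envy-Free Temporal Allocations}\label{sec:main}

Our main result is as follows.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds for all $\eps,\delta\in(0,1/2]$ and all
\[
k\ \ge\ C\eps^{-3}\bigl(\log(1/\eps)+\log\log(2/\delta)\bigr).
\]
Every instance admits an allocation $\mathcal{A}$ and sets $S_j^t\subseteq A_j^t$ of size at most $k$ such that
\[
v_i(A_i^t)+\delta\, b_i(t)\ \ge\ (1-\eps)\,v_i(A_j^t\setminus S_j^t)
\qquad\text{for all } i,j\in N \text{ and } t\in[m].
\]
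\end{theorem}

Note that the removed set $S_j^t$ is the same for all envious agents. Before proving the theorem, we derive its consequences. The first one absorbs the additive term by taking $\delta$ very small.

\begin{corollary}\label{cor:tefk}
For every $\eps\in(0,1/2]$, every instance with spread $\rho$ admits a $(1-\eps)$-\emph{TEF}$k$ allocation with $k=O\bigl(\eps^{-3}(\log(1/\eps)+\log\log(4\rho))\bigr)$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} with $\eps/2$ in place of $\eps$ and with $\delta=\eps/(2\rho)$. Let $y=v_i(A_j^t\setminus S_j^t)$. If $y=0$, there is nothing to prove. Otherwise $b_i(t)\le\rho y$, and so $v_i(A_i^t)\ge(1-\eps/2)y-\delta\rho y=(1-\eps)y$.
\end{proof}

The next consequence does not involve the spread. Here the envious agent may hypothetically add one good to her bundle, as in proportionality up to one good \citep{conitzer2017} and in the ``more-and-less'' relaxation of envy-freeness \citep{barman2019}. Let $g_i^t$ be a good in $[t]$ that agent $i$ values the most.

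\begin{corollary}\label{cor:add}
There is an absolute constant $\alpha>0$, and for every $\eps\in(0,1/2]$ there is a number $k=O(\eps^{-3}\log(1/\eps))$, with the following property. For every instance and each of the conditions below, some allocation satisfies that condition for all $i,j\in N$ and $t\in[m]$.
\begin{enumerate}[(i)]
\item $v_i(A_i^t\cup\{g_i^t\})\ge(1-\eps)\,v_i(A_j^t\setminus S)$ for some $S\subseteq A_j^t$ with $|S|\le k$.
\item $v_i(A_i^t\cup\{g_i^t\})\ge\alpha\,v_i(A_j^t)$.
\item $v_i(A_i^t)\ge(1-\eps)\,v_i(A_j^t)-(k+1)\,b_i(t)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} with both parameters equal to $\eps/2$, and let $u=v_i(A_i^t\cup\{g_i^t\})$. Since $u\ge v_i(A_i^t)$ and $u\ge b_i(t)$, we have $(1+\eps/2)u\ge(1-\eps/2)\,v_i(A_j^t\setminus S_j^t)$, which implies (i). For (ii), use (i) with $\eps=1/2$ to get $v_i(A_j^t)\le 2u+k\,b_i(t)\le(k+2)u$. Finally, (iii) follows from (i) because each good that is added or removed is worth at most $b_i(t)$.
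\end{proof}

The next three sections prove Theorem~\ref{thm:main}.

\section{Pricing Goods with Time}\label{sec:market}

We give each good $g$ a \emph{duration} $p_g\ge0$. Intuitively, the good occupies one unit of its owner's capacity during the time interval $[g,g+p_g)$. This is only an accounting device, as the owner keeps the good forever. For $s\in[m]$, the \emph{occupancy} of $g$ in round $s$ is
\[
a_g(s)=
\begin{cases}
0, & \text{if } s<g,\\
\min\{1,\max\{0,\,g+p_g-s\}\}, & \text{if } s\ge g.
\end{cases}
\]
An artificial round $m+1$ collects the rest of the duration: $a_g(m+1)=\max\{0,\,g+p_g-(m+1)\}$. The following properties are immediate.
\begin{description}
\item[(A1)] For each $s\in[m+1]$, the occupancy $a_g(s)$ is continuous and nondecreasing in $p_g$, and it is zero if $p_g=0$.
\item[(A2)] If $a_g(s)>0$ for some $s\in[m+1]$, then $a_g(s')=1$ whenever $g\le s'<s$. In particular, $a_g$ is nonincreasing on $\{g,\dots,m\}$.
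\end{description}

For a set or multiset $B$ of goods, its \emph{load} in round $s$ is $\lambda_B(s)=\sum_{g\in B}a_g(s)$, and its \emph{width} is $\max_{s\in[m]}\lambda_B(s)$. Sums over multisets count multiplicities. We record two facts about width.

\begin{lemma}\label{lem:arrival}
If $d\ge0$ and $\lambda_B(g)\le d$ for every $g\in B$, then $B$ has width at most $d$.
\end{lemma}
\begin{proof}
Fix $s\in[m]$. If no good of $B$ has arrived by round $s$, then $\lambda_B(s)=0$. Otherwise, let $g$ be the latest such good. By (A2), $\lambda_B(s)\le\lambda_B(g)\le d$.
\end{proof}

\begin{lemma}\label{lem:upper}
Let $B$ be a set of goods of width at most $d$, let $t\in[m]$, and let $S=\{g\in B: a_g(t)=1\}$. Then $S\subseteq B\cap[t]$ and $|S|\le d$. Moreover, if $\nu\colon[m+1]\to\R_{\ge0}$ satisfies $v_i(g)\le\sum_{s=1}^{m+1}\nu(s)a_g(s)$ for all $g\in B$, then
\[
v_i\bigl((B\cap[t])\setminus S\bigr)\le d\sum_{s\le t}\nu(s).
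\]
\end{lemma}
\begin{proof}
Every good in $S$ has arrived by round $t$, and $|S|\le\lambda_B(t)\le d$. If $g\le t$ and $a_g(t)<1$, then $a_g(s)=0$ for all $s>t$ by (A2). Hence $v_i((B\cap[t])\setminus S)\le\sum_{s\le t}\nu(s)\lambda_B(s)$.
\end{proof}

We now give every agent the same capacity $M$ in every round and let the durations clear the market. Below, $x_{ig}$ is agent $i$'s share of good $g$, and $\mu_i(s)$ is her marginal value for capacity in round $s$.

\begin{definition}[Duration equilibrium]
Let $G\subseteq O$ and $M>0$. A \emph{duration equilibrium} for $G$ with capacity $M$ consists of nonnegative numbers $p_g$, $x_{ig}$ and $\mu_i(s)$ such that, for all $g\in G$, $i\in N$ and $s\in[m+1]$:
\begin{description}
\item[(E1)] $\sum_{j\in N}x_{jg}\le1$, with equality if $p_g>0$;
\item[(E2)] $\sum_{g'\in G}x_{ig'}\,a_{g'}(s)\le M$, with equality if $\mu_i(s)>0$;
\item[(E3)] $v_i(g)\le\sum_{s'=1}^{m+1}\mu_i(s')\,a_g(s')$, with equality if $x_{ig}>0$.
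\end{description}
We write $V_i(t)=\sum_{s\le t}\mu_i(s)$, with $V_i(0)=0$.
\end{definition}

\begin{proposition}\label{prop:eq}
For every $G\subseteq O$ and $M>0$, a duration equilibrium exists. In every such equilibrium, $G$ has width at most $nM$.
\end{proposition}
\begin{proof}
Let $\bar p=m+nM$. For $p\in[0,\bar p]^G$, define
\[
X(p)=\Bigl\{y\in[0,2]^G:\ \sum_{g\in G}y_g\,a_g(s)\le M\text{ for all }s\in[m+1]\Bigr\}.
\]
This correspondence has nonempty, compact and convex values, and a closed graph. It is also lower hemicontinuous: if $y\in X(p)$ and $0<\theta<1$, then $\theta y\in X(p')$ for all $p'$ close to $p$, because $M>0$. By Berge's maximum theorem, the set $X_i^*(p)$ of maximizers of $\sum_g v_i(g)y_g$ over $X(p)$ is upper hemicontinuous in $p$, with nonempty, compact and convex values. The same holds for the set $P^*(x)$ of maximizers of $\sum_g p_g(\sum_i x_{ig}-1)$ over $p\in[0,\bar p]^G$, as a correspondence of $x\in[0,2]^{N\times G}$. Kakutani's theorem gives a pair $(p,x)$ with $p\in P^*(x)$ and $x_i\in X_i^*(p)$ for all $i$.

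Suppose that $\sum_i x_{ig}>1$. Then $p_g=\bar p$, so $a_g(m+1)\ge nM$ and $x_{ig}\le1/n$ for every $i$, a contradiction. If $\sum_i x_{ig}<1$, then $p_g=0$. This proves (E1).

In particular, $x_{ig}\le1$, so none of the constraints $y_g\le2$ is tight at $x_i$. A local optimum of a linear program is a global one, so $x_i$ remains optimal when these constraints are removed. Let $\mu_i$ be an optimal dual solution of the resulting program. Then (E2) and (E3) are primal and dual feasibility together with complementary slackness.

Finally, (A1), (E1) and (E2) give $\lambda_G(s)=\sum_i\sum_g x_{ig}a_g(s)\le nM$.
\end{proof}

To see why this is useful, let $B$ be a set of goods with $x_{ig}>0$ for all $g\in B$. By (E3),
\begin{equation}\label{eq:lower}
v_i(B\cap[t])\ \ge\ \sum_{s\le t}\mu_i(s)\,\lambda_B(s)\qquad\text{for all }t\in[m].
\end{equation}
If the load of $B$ is about $M$ on average with respect to $\mu_i$, then the right-hand side is about $MV_i(t)$. On the other hand, by Lemma~\ref{lem:upper} and (E3), \emph{every} bundle of width $M$ is worth at most $MV_i(t)$ to agent $i$ at round $t$, once at most $M$ goods are removed. Thus each bundle needs a small width, and a large average load with respect to its owner's weights. Neither condition refers to the other agents.

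\section{Rounding the Equilibrium}\label{sec:rounding}

Under independent rounding, the load of an agent in a typical round deviates from its mean by only $O(\sqrt M)$. However, $M$ is a constant, so some of the agents would do badly. We need a rounding under which every agent does about as well as a typical one.

\subsection{A Signing Lemma}

For a finitely supported probability distribution $P$ on a Euclidean space and a vector $u$, let $\Delta(P,u)=\frac12\sum_y|P(y)-P(y-u)|$ be the total variation distance between $P$ and its translate by $u$. The next lemma and its proof are due to \citet{karingula2026}. We include the argument for completeness.

\begin{lemma}[\citealp{karingula2026}]\label{lem:kl}
Let $P$ have mean $\bar y$, and suppose that $\Delta(P,6w_\pi)\le1/3$ for all $\pi\in[K]$. Then there are signs $\sigma\in\{-1,1\}^K$ such that $\bar y+\sum_\pi\sigma_\pi w_\pi$ lies in the convex hull of $\supp P$.
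\end{lemma}
\begin{proof}
We use induction on $K$, in all dimensions at once. The case $K=0$ is trivial. Let $w=3w_K$, and define a distribution $Q$ with one more coordinate by
\[
Q(y,0)=\tfrac12\max\{P(y-w),P(y+w)\},\qquad Q(y,1)=\tfrac12\min\{P(y-w),P(y+w)\}.
\]
Its mean is $(\bar y,\beta)$, where $\beta=\frac12(1-\Delta(P,2w))\ge1/3$. Sorting two pairs of numbers does not increase the $\ell_1$-distance between them, so $\Delta(Q,(u,0))\le\Delta(P,u)$ for all $u$. By induction, there are signs $\sigma_1,\dots,\sigma_{K-1}$ and a distribution $Q'$ on $\supp Q$ with mean $(\bar y+\sum_{\pi<K}\sigma_\pi w_\pi,\ \beta)$.

We move the mass of $Q'$ back to $\supp P$. For each $(y,0)\in\supp Q$, at least one of $y\pm w$ is in $\supp P$, and we move the mass there. This shifts the mean of $y$ by $\theta w$, where $|\theta|\le1-\beta\le2/3$. For each $(y,1)\in\supp Q$, both points $y\pm w$ are in $\supp P$. By splitting this mass, we can obtain any further shift $\theta'w$ with $|\theta'|\le\beta$. Choose $\sigma_K$ with $|\sigma_K/3-\theta|\le1/3$, and take $\theta'=\sigma_K/3-\theta$. The total shift is $\sigma_Kw_K$, as required.
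\end{proof}

Applying the lemma to a product distribution gives one signing that respects many convex constraints at once. Related blockwise statements appear in \citet{ercan2026}.

\begin{lemma}\label{lem:signing}
Consider finitely many seminorms $\|\cdot\|_q$ on $\R^K$, where $\|\cdot\|_q$ depends only on the coordinates in $J_q\subseteq[K]$. Suppose that each coordinate belongs to at most $r$ of the sets $J_q$, where $r$ is a positive integer. Let $\xi\in\R^K$ have independent coordinates, each uniform on the integers in $[-18r,18r]$. Then there is $\sigma\in\{-1,1\}^K$ with $\|\sigma\|_q\le12r\,\E\|\xi\|_q$ for every $q$.
\end{lemma}
\begin{proof}
Let $U_q$ be the distribution of the restriction of $\xi$ to $J_q$, and let $P_q$ be $U_q$ conditioned on $\|\xi\|_q\le12r\,\E\|\xi\|_q$. By symmetry, $P_q$ has mean zero. By Markov's inequality, its total variation distance from $U_q$ is at most $1/(12r)$. Thus, for every standard basis vector $e_\pi$ with $\pi\in J_q$,
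\[
\Delta(P_q,6e_\pi)\le\frac{2}{12r}+\frac{6}{36r+1}\le\frac1{3r}.
\]
Let $P$ be the product of the distributions $P_q$ on $\bigoplus_q\R^{J_q}$. Let $w_\pi$ have a one in every copy of coordinate $\pi$, and zeros elsewhere. It affects at most $r$ factors, so $\Delta(P,6w_\pi)\le1/3$. Take the signs given by Lemma~\ref{lem:kl}. For each $q$, the restriction of $\sigma$ to $J_q$ lies in the convex hull of $\supp P_q$, and the claim follows from the convexity of $\|\cdot\|_q$.
\end{proof}

\subsection{One Halving Step}

Fix a duration equilibrium for $G$ and an integer $H\ge1$. We say that a round $s\in[m]$ is \emph{active} for agent $i$ if $V_i(s)>2^{-H}b_i(s)$, and we let $T_i(t)$ be the set of her active rounds in $[t]$. If $s$ is her last inactive round in $[t]$, then her inactive rounds in $[t]$ have total weight at most $V_i(s)\le2^{-H}b_i(t)$. Hence
\begin{equation}\label{eq:active}
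\sum_{s\in T_i(t)}\mu_i(s)\ \ge\ V_i(t)-2^{-H}b_i(t).
\end{equation}

We represent fractional shares by copies of goods. For a positive integer $c$, a \emph{$c$-fold assignment} is a list of multisets $B_1,\dots,B_n$ of goods from $G$ such that each good has at most $c$ copies in total, and $B_i$ contains only goods with $x_{ig}>0$. The next lemma halves the number of copies.

\begin{lemma}\label{lem:halving}
Let $\eta\in(0,1)$ and $d\ge2^{36}\eta^{-2}\log(2H/\eta)$. Let $B_1,\dots,B_n$ be a $2c$-fold assignment in which each $B_i$ has width at most $d$. Then there is a $c$-fold assignment $B_1',\dots,B_n'$ in which each $B_i'$ has width at most $(1+\eta)d/2$, and
\[
\sum_{s\in T_i(t)}\mu_i(s)\bigl(\lambda_{B_i}(s)-2\lambda_{B_i'}(s)\bigr)\ \le\ 4\eta d\,V_i(t)
\qquad\text{for all } i\in N \text{ and } t\in[m].
\]
\end{lemma}
\begin{proof}
We first describe how a signing determines the new assignment, and then choose the signing using Lemma~\ref{lem:signing}.

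\medskip\noindent\textbf{Step 1: From signs to bundles.}
Split the copies of each good into at most $c$ groups, each of size one or two. Introduce a real variable $y_\pi$ for each group $\pi$. Label the first copy in the group by $y_\pi$, and the second copy, if there is one, by $-y_\pi$. For $s\in[m]$, let $D_i(s)$ be the sum, over all copies in $B_i$, of the label of the copy times its occupancy in round $s$. This is a linear form in $y$. The coefficient of a group of copies of $g$ is either $0$ or $\pm a_g(s)$, and it is $0$ unless the group meets $B_i$. Thus the squared coefficients of $D_i(s)$ sum to at most $\lambda_{B_i}(s)\le d$.

Now suppose that every variable is $\pm1$. Call a copy \emph{selected} if its label is $+1$. The selected copies in $B_i$ have load $(\lambda_{B_i}(s)+D_i(s))/2$ in round $s$. Let $B_i'$ consist of the selected copies in $B_i$ of those goods $g$ for which $|D_i(g)|\le\eta d$. Each group contributes at most one copy, so this is a $c$-fold assignment. For each $g\in B_i'$ we have $\lambda_{B_i'}(g)\le(1+\eta)d/2$, so the width bound follows from Lemma~\ref{lem:arrival}. Moreover,
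\begin{equation}\label{eq:loss}
\lambda_{B_i}(s)-2\lambda_{B_i'}(s)\ \le\ \ell_i(s):=|D_i(s)|+2\sum_{g\in B_i:\ |D_i(g)|>\eta d}a_g(s).
\end{equation}

\medskip\noindent\textbf{Step 2: The seminorms.}
For $e\in\mathbb{Z}$, let the \emph{cell} $C_{i,e}$ consist of the active rounds $s$ of agent $i$ with $2^{e-1}<V_i(s)\le2^e$. Then $\sum_{s\in C_{i,e}}\mu_i(s)\le2^e$. Let $z=\lceil\log(8H/\eta)\rceil$, and define
\[
\Phi_{i,e}(y)=2^{-e}\sum_{s\in C_{i,e}}\mu_i(s)\Bigl(|D_i(s)|^z+\frac1d\sum_{g\in B_i}a_g(s)\,|D_i(g)|^z\Bigr).
\]
This is a combination of terms $|D_i(\cdot)|^z$ with nonnegative weights that sum to at most $2$. For $q\in\mathbb{Z}$, the \emph{block} $(i,q)$ consists of the $H+1$ cells $C_{i,e}$ with $q(H+1)<e\le(q+1)(H+1)$. For each nonempty block, let
\[
\|y\|_{i,q}=\Bigl(\sum_{q(H+1)<e\le(q+1)(H+1)}\Phi_{i,e}(y)\Bigr)^{1/z}.
\]
This is a weighted $\ell_z$-norm of linear forms, and hence a seminorm.

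\medskip\noindent\textbf{Step 3: Each variable affects at most twelve blocks.}
For $t\in[m]$, let $F_i(t)$ be the set of active rounds $s\ge t$ of agent $i$ such that $a_g(s)>0$ for some $g\in B_i$ with $g\le t$. We claim that $F_i(t)$ meets at most three blocks.

Let $s^*$ be the last round in $F_i(t)$, and let $g\le t$ be a good of $B_i$ with $a_g(s^*)>0$. By (A2), $a_g(s)=1$ for $t\le s<s^*$. Since $x_{ig}>0$, condition (E3) gives
\[
V_i(s^*-1)-V_i(t-1)\le v_i(g)\le b_i(t).
\]
Put $Y=\max\{V_i(t-1),\,2^{-H}b_i(t)\}$. Every $s\in F_i(t)\setminus\{s^*\}$ is active and satisfies $t\le s\le s^*-1$. Hence
\[
Y\le V_i(s)\le V_i(t-1)+b_i(t)\le2^{H+1}Y.
\]
These rounds therefore lie in at most two blocks, and $s^*$ accounts for at most one more. This proves the claim.

Next, consider a copy of a good $g'$ in $B_i$. Its label can occur in the summand of $\Phi_{i,e}$ for a round $s$ only if $a_{g'}(s)>0$, or if some $g\in B_i$ has $a_{g'}(g)>0$ and $a_g(s)>0$. In both cases $s\ge g'$. Let $t'$ be the last round in $[m]$ with $a_{g'}(t')>0$. If $s\le t'$, then $a_{g'}(s)>0$ by (A2), so $s\in F_i(g')$. If $s>t'$, then we are in the second case with $g\le t'$, so $s\in F_i(t')$. Thus each copy affects at most six blocks, and each variable affects at most twelve.

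\medskip\noindent\textbf{Step 4: Choosing the signs.}
We apply Lemma~\ref{lem:signing} with $r=12$. The coordinates of $\xi$ are independent, symmetric, and at most $216$ in absolute value. Conditioning on their absolute values and applying Khintchine's inequality, we get $(\E|D_i(s)|^z)^{1/z}\le216\sqrt{zd}$ at $y=\xi$. Since $2^z\ge2(H+1)$, Jensen's inequality gives
\[
\E\|\xi\|_{i,q}\le\bigl(2(H+1)\bigr)^{1/z}\cdot216\sqrt{zd}\le432\sqrt{zd}.
\]
So there are signs $\sigma$ such that, for every block,
\[
\|\sigma\|_{i,q}\le144\cdot432\sqrt{zd}\le2^{16}\sqrt{zd}\le\eta d/2.
\]
The last inequality holds because $z\le4\log(2H/\eta)$, and hence $d\ge2^{34}z\eta^{-2}$.

Fix $y=\sigma$. Then $\Phi_{i,e}(\sigma)\le(\eta d/2)^z$ for every cell. H\"older's and Markov's inequalities give, respectively,
\[
\sum_{s\in C_{i,e}}\mu_i(s)|D_i(s)|\le2^e\,\frac{\eta d}{2}
\qquad\text{and}\qquad
\sum_{s\in C_{i,e}}\mu_i(s)\sum_{g\in B_i:\ |D_i(g)|>\eta d}a_g(s)\le2^e\,d\,2^{-z}\le2^e\,\frac{\eta d}{4}.
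\]
Therefore $\sum_{s\in C_{i,e}}\mu_i(s)\ell_i(s)\le2^e\eta d$.

Finally, fix $t$. If $V_i(t)=0$, then $T_i(t)$ is empty. Otherwise, let $e^*$ satisfy $2^{e^*-1}<V_i(t)\le2^{e^*}$. The cells with $e\le e^*$ cover $T_i(t)$, and $\ell_i$ is nonnegative, so
\[
\sum_{s\in T_i(t)}\mu_i(s)\ell_i(s)\le2^{e^*+1}\eta d\le4\eta d\,V_i(t).
\]
Together with \eqref{eq:loss}, this proves the lemma.
\end{proof}

\subsection{From Shares to Bundles}

The early halving steps involve many copies, so they can be carried out with a small relative error. As a result, the errors of all steps form a convergent series.

\begin{proposition}\label{prop:round}
There is an absolute constant $C_1\ge1$ with the following property. Let $\eta\in(0,1/10]$, let $H\ge1$ be an integer, and let $M\ge C_1\eta^{-2}\log(2H/\eta)$. For every duration equilibrium for $G$ with capacity $M$, there are disjoint sets $B_1,\dots,B_n\subseteq G$, each of width at most $(1+2\eta)M$, such that
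\[
v_i(B_i\cap[t])\ \ge\ (1-9\eta)MV_i(t)-2^{-H}Mb_i(t)\qquad\text{for all } i\in N \text{ and } t\in[m].
\]
\end{proposition}
\begin{proof}
Choose a positive integer $L$ with $2^{-L}m\le\eta M$. Let $B_i^{(L)}$ contain $\lfloor2^Lx_{ig}\rfloor$ copies of each $g\in G$. By (E1) and (E2), this is a $2^L$-fold assignment whose widths are at most $2^LM$, and
\begin{equation}\label{eq:start}
2^{-L}\lambda_{B_i^{(L)}}(s)\ge(1-\eta)M\qquad\text{for all } s\in[m] \text{ with } \mu_i(s)>0.
\end{equation}

For $f\in[L]$, let $\eta_f=\eta/(f(f+1))$, so that $\sum_f\eta_f\le\eta$. Set $d_L=2^LM$ and $d_{f-1}=(1+\eta_f)d_f/2$. Then
\[
2^fM\le d_f\le\exp(\eta)\,2^fM\le(1+2\eta)\,2^fM\qquad\text{for } 0\le f\le L.
\]
Since $2^{-f}f^2(f+1)^2\bigl(1+\log(f(f+1))\bigr)$ is bounded over $f\ge1$, we can choose $C_1$ so that $d_f\ge2^{36}\eta_f^{-2}\log(2H/\eta_f)$ for all $f\in[L]$.

For $f=L,\dots,1$, apply Lemma~\ref{lem:halving} to $(B_i^{(f)})_{i\in N}$ with parameters $\eta_f$ and $d_f$. This gives a $2^{f-1}$-fold assignment $(B_i^{(f-1)})_{i\in N}$ whose widths are at most $d_{f-1}$, with
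\[
\sum_{s\in T_i(t)}\mu_i(s)\Bigl(2^{-f}\lambda_{B_i^{(f)}}(s)-2^{-(f-1)}\lambda_{B_i^{(f-1)}}(s)\Bigr)\le4\eta_f\,2^{-f}d_f\,V_i(t)\le8\eta_fMV_i(t).
\]
The sets $B_i=B_i^{(0)}$ are disjoint and have width at most $(1+2\eta)M$. Summing the last inequality over $f$, and using \eqref{eq:lower}, \eqref{eq:active} and \eqref{eq:start}, we obtain
\[
v_i(B_i\cap[t])\ge\sum_{s\in T_i(t)}\mu_i(s)\lambda_{B_i}(s)\ge(1-\eta)M\bigl(V_i(t)-2^{-H}b_i(t)\bigr)-8\eta MV_i(t),
\]
which implies the claimed bound.
\end{proof}

\section{Allocating the Remaining Goods}\label{sec:complete}

Proposition~\ref{prop:round} may leave goods unallocated. These goods have width at most $nM$, so they can be split into $n$ bundles of width about $M$. Doing so immediately would cost a factor of two. Instead, we put them on the market again, and repeat. Every agent collects value in each of these phases, whereas the final remainder is worth only about as much as two average phases.

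\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let
\[
\eta=\eps/14,\qquad h=\lceil1/\eta\rceil,\qquad H=\bigl\lceil2\log(16C_1\eta^{-4}\delta^{-1})\bigr\rceil,\qquad M=C_1\eta^{-2}\log(2H/\eta).
\]
Using $2h\le4/\eta$, $\log(2H/\eta)\le2H/\eta$ and $H\le2\cdot2^{H/2}$, we have
\begin{equation}\label{eq:delta}
2hM\cdot2^{-H}\le8C_1\eta^{-4}H\,2^{-H}\le16C_1\eta^{-4}\,2^{-H/2}\le\delta.
\end{equation}

We run $2h$ phases, starting with $G_1=O$. In phase $r$, we take a duration equilibrium for $G_r$ with capacity $M$, and denote its durations, occupancies and weights by $p_g^r$, $a_g^r$ and $\mu_i^r$. Let $B_{1,r},\dots,B_{n,r}\subseteq G_r$ be the sets given by Proposition~\ref{prop:round}, and let $G_{r+1}=G_r\setminus\bigcup_iB_{i,r}$. Let $G^*=G_{2h+1}$ be the set of goods that remain at the end, and put
\[
W_i(t)=\sum_{r=1}^{2h}\sum_{s\le t}\mu_i^r(s).
\]

Each $g\in G^*$ has a duration in every phase. Let $p_g^*$ be the $h$-th smallest of $p_g^1,\dots,p_g^{2h}$, and let $a_g^*$ be the corresponding occupancy. At least $h$ phases have $p_g^r\ge p_g^*$. By (A1) and Proposition~\ref{prop:eq}, it follows that
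\begin{equation}\label{eq:medianload}
\sum_{g\in G^*}a_g^*(s)\le\frac1h\sum_{r=1}^{2h}\sum_{g\in G^*}a_g^r(s)\le2nM\qquad\text{for all } s\in[m].
\end{equation}
Also, at least $h$ phases have $p_g^r\le p_g^*$. Averaging (E3) over $h$ such phases and using (A1), we get that, for all $i\in N$ and $g\in G^*$,
\begin{equation}\label{eq:medianprice}
v_i(g)\le\sum_{s=1}^{m+1}\nu_i(s)\,a_g^*(s),\qquad\text{where }\ \nu_i(s)=\frac1h\sum_{r=1}^{2h}\mu_i^r(s).
\end{equation}

We split $G^*$ into sets $B_1^*,\dots,B_n^*$, measuring loads with $a^*$. We process the goods in arrival order, and add each good $g$ to a set whose current load in round $g$ is smallest. By \eqref{eq:medianload}, that load is at most $2M$ before $g$ is added, and later goods do not contribute to round $g$. By Lemma~\ref{lem:arrival}, each $B_j^*$ has width at most $2M+1\le3M$.

The allocation is given by $A_j=B_j^*\cup\bigcup_{r=1}^{2h}B_{j,r}$. For $t\in[m]$, let
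\[
S_j^t=\{g\in B_j^*: a_g^*(t)=1\}\ \cup\ \bigcup_{r=1}^{2h}\{g\in B_{j,r}: a_g^r(t)=1\}.
\]
Fix $i,j\in N$. We apply Lemma~\ref{lem:upper} to each $B_{j,r}$ with the weights $\mu_i^r$, using (E3), and to $B_j^*$ with the weights $\nu_i$, using \eqref{eq:medianprice}. This gives
\[
|S_j^t|\le2h(1+2\eta)M+3M=O\bigl(\eps^{-3}(\log(1/\eps)+\log\log(2/\delta))\bigr),
\]
which is at most $k$ for a suitable constant $C$. It also gives
\[
v_i(A_j^t\setminus S_j^t)\le(1+2\eta)MW_i(t)+\frac{3M}{h}W_i(t)\le(1+5\eta)MW_i(t).
\]
On the other hand, summing the bound of Proposition~\ref{prop:round} over the phases and using \eqref{eq:delta}, we get
\[
v_i(A_i^t)+\delta\,b_i(t)\ge(1-9\eta)MW_i(t).
\]
Since $1-9\eta\ge(1-14\eta)(1+5\eta)$ and $14\eta=\eps$, the theorem follows.
\end{proof}

\section{Conclusion}

We showed that a known sequence of goods can be allocated so that the cumulative allocation is always envy-free up to a factor of $1-\eps$ and a number of goods that is independent of the numbers of agents and goods. The main idea is to price goods with time, which replaces all envy constraints on a bundle by one capacity constraint.

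Several questions remain open. We do not know whether the term $\log\log\rho$ in Corollary~\ref{cor:tefk} is necessary. It enters our proof only through the number of cells in a block. We also do not settle whether exact TEF$k$ allocations exist for an absolute constant $k$. On the computational side, both the fixed-point argument and the signing lemma are used nonconstructively, and it would be interesting to achieve our guarantees in polynomial time. Finally, our argument does not extend directly to chores. For goods, a bundle whose load is too high can be repaired by setting goods aside. For chores, envy is caused by a bundle whose load is too low, and we know of no similar repair.

\end{document}
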